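\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\ring{\R[x]}
\newcommand{\nw}[1]{\Vert #1\Vert_w}

\begin{document}

\title[An elementary proof of Lasserre's s.o.s. approximation]
{An elementary proof of Lasserre's s.o.s. approximation on a real algebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11E25, 12D15, 14P05, 90C22}

\keywords{Real algebraic geometry; sums of squares; Bernstein polynomials}

\begin{abstract}
Let $f$ be a real polynomial that is nonnegative on the common real zeros of
$g_1,\ldots,g_m$, and let $\theta_r$ be the Taylor polynomial of degree $2r$ of
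$\sum_i\exp(x_i^2)$. Lasserre proved that for each $\epsilon>0$ there are scalars
$\lambda_j\geq0$ such that
\[f+\epsilon\theta_r+\sum_j\lambda_jg_j^2\]
is a sum of squares for all large $r$. We give a short, constructive and
self-contained proof. It uses no duality, no measures and no result on the moment
problem. The idea is to replace each variable $x_i$ with $M\sin(x_i/M)$. This turns a
positive polynomial into a sum of squares of trigonometric polynomials, and
changes it very little when $M$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Given $g_1,\ldots,g_m\in\ring=\R[x_1,\ldots,x_n]$, consider their set of real zeros
\begin{equation}
\label{setv}
V\,:=\,\{x\in\R^n\,\vert\quad g_1(x)=\cdots=g_m(x)=0\}.
\end{equation}
We are concerned with certifying, by means of sums of squares (s.o.s.), that a
polynomial $f$ is nonnegative on $V$. If $V$ is compact, Schm\"udgen's theorem
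\cite{schmudgen} makes $f+\epsilon$ a s.o.s. modulo the $g_j$'s, for each $\epsilon>0$.
For an arbitrary $V$, Lasserre \cite{lasserreV} used the perturbation
\begin{equation}
\label{theta}
f_{\epsilon r}\,:=\,f+\epsilon\theta_r,\qquad
\theta_r\,:=\,\sum_{k=0}^r\sum_{i=1}^n\frac{x_i^{2k}}{k!},
\end{equation}
and proved that $f_{\epsilon r}+\sum_j\lambda_jg_j^2$ is a s.o.s. for suitable
{\it scalars} $\lambda_j\geq0$ and all large $r$. See also Netzer's thesis \cite{netzer}.

Lasserre's proof has two layers. Infinite-dimensional linear programming and Prohorov's
theorem reduce the problem to the case $V=\R^n$. That case is settled in
\cite{lasserreR} by semidefinite duality and Nussbaum's theorem \cite{nussbaum}, which solves
the multivariate moment problem under Carleman's condition. Lasserre and Netzer \cite{LN}
need only an easier moment theorem for a different perturbation, adapted to the cube, but
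for $\theta_r$ they return to Nussbaum's theorem.

The shortest earlier proof for $V=\R^n$
that we know of is due to Klep, Magron and Sch\"otz \cite[\S3]{KMS}. It combines
the Hahn--Banach theorem with Nussbaum's, so its main difficulty is again carried by
the latter, which rests on the spectral theory of unbounded operators.
The same authors also give a quantitative construction with the Mehler kernel \cite[\S4]{KMS}.
It requires weights $(k!)^{-t}$ with $t<1$, and so does not cover (\ref{theta}).

{\bf Contribution.} We prove the main theorem of \cite{lasserreV} in full, including the case
$V=\R^n$, by writing down the squares. Both layers above disappear, and no result from
the literature is invoked. The tools are the binomial theorem, the extreme value
theorem, and dominated convergence for series.

{\bf Methodology.} The proof has three steps.

1. For large $d$ and $\lambda$, the polynomial
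$p=f+\frac{\epsilon}{2}\theta_d+\lambda\sum_jg_j^2$ is positive on all of $\R^n$.

2. Being positive on the cube $[-M,M]^n$, $p$ is a positive combination of products of
the factors $M\pm x_i$. When $x_i$ is replaced with $M\sin(x_i/M)$, each factor becomes a square:
\[M\pm M\sin\frac{x_i}{M}\,=\,2M\sin^2\Big(\frac{\pi}{4}\pm\frac{x_i}{2M}\Big).\]
Taking $M$ large and truncating the Taylor series inside the squares, we get a
s.o.s. polynomial close to $p$.

3. The error is absorbed by $\frac{\epsilon}{2}\theta_r$. There is room for this because, in
degree $2k$, the Taylor coefficients of a trigonometric polynomial are $O(C^k/(2k)!)$,
far smaller than $1/k!$.

We have not found the substitution of Step 2 used for this purpose elsewhere. The other
ingredients are known. Step 1 is the usual quadratic penalty argument; in the compact case,
Schweighofer \cite{schweighofer} already combined a penalty with a representation having positive
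coefficients. The representation on a cube goes back to Bernstein and Hausdorff (see
\cite{PR,handelman}). The trigonometric parametrization of the cube is classical too; see
\cite{BR} for its use with sums of squares. Truncating analytic squares and absorbing the
error through a coefficient norm is done for Archimedean quadratic modules in
\cite[\S3]{ZG}, and weighted $\ell_1$-norms suited to noncompact sets appear in \cite{lasserreK}.

Notation is fixed in \S\ref{notation}. The three steps are stated in \S\ref{preliminaries},
and the theorem with its consequences in \S\ref{mainsection}. Step 2 and the theorem are
proved in \S\ref{proofs}, with the help of two short lemmas proved in the Appendix.

\section{Notation and definitions}
\label{notation}

For $p,q\in\ring$, write $p\preceq q$ if $q-p$ is a s.o.s. This relation is transitive. Such
inequalities can be added, and multiplied by a s.o.s. For $\alpha\in\N^n$, the symbols
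$x^\alpha$, $|\alpha|$ and $\alpha!$ have their usual meaning.

We identify polynomials and entire functions with their Taylor series at the origin. For a real power
series $h=\sum_\alpha h_\alpha x^\alpha$, put $\Vert h\Vert_1:=\sum_\alpha|h_\alpha|$ and
\begin{equation}
\label{norm}
\nw{h}\,:=\,\sum_\alpha w_{|\alpha|}\,|h_\alpha|\,\in[0,\infty],\qquad
\mbox{where } w_l:=n^k\,k!\ \mbox{ with } k=\lceil l/2\rceil.
\end{equation}
Call $h$ {\it tame} if $|h_\alpha|\leq1/\alpha!$ for all $\alpha$, that is, if $h$ and all its
partial derivatives have absolute value at most $1$ at the origin.

\section{Preliminaries}
\label{preliminaries}

We begin by removing the constraints.

\begin{prop}
\label{penalty}
Let $f\in\ring$ be nonnegative on $V$, and put $g:=\sum_jg_j^2$. Let $\delta>0$, and let $d\geq1$
be an integer with $2d>\deg f$. Then $f+\delta\theta_d+\lambda g>0$ on $\R^n$ for some $\lambda\geq0$.
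\end{prop}

\begin{proof}
Let $h:=f+\delta\theta_d$. Then $h>0$ on $V$, and $h(x)\to\infty$ as $|x|\to\infty$ because
$\theta_d(x)\geq\max_ix_i^{2d}/d!$. So the set $A:=\{h\leq0\}$ is compact and misses $V$, whence
$g>0$ on $A$. Choose $\lambda\geq0$ with $\lambda>-h/g$ on $A$. Then $h+\lambda g>0$ on $A$, while
$h+\lambda g\geq h>0$ outside $A$.
\end{proof}

The weights in (\ref{norm}) are chosen so that $\theta_r$ absorbs errors of small norm.
The next statement is a crude version of Hurwitz's s.o.s. form of the
arithmetic-geometric mean inequality \cite{hurwitz}; compare \cite[Lemma 3]{KMS}.

\begin{prop}
\label{absorb}
If $h\in\ring$ and $\deg h\leq2r$, then $h+\nw{h}\,\theta_r$ is a s.o.s.
\end{prop}

\begin{proof}
Let $S_k:=\sum_ix_i^{2k}$. In Chebyshev's identity
\[nS_{k+1}-S_1S_k\,=\,\sum_{i<j}(x_i^2-x_j^2)(x_i^{2k}-x_j^{2k}),\]
each summand is $(x_i^2-x_j^2)^2$ times a sum of squares of monomials. Thus
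$S_1S_k\preceq nS_{k+1}$, and by induction $S_1^k\preceq n^kS_k$. Hence, for $|\beta|=k\leq r$,
\[x^{2\beta}\,\preceq\,S_1^k\,\preceq\,n^kS_k\,\preceq\,n^k\,k!\,\theta_r.\]
If $|\alpha|\leq2r$, write $\alpha=\beta+\gamma$ with $|\beta|,|\gamma|\leq\lceil|\alpha|/2\rceil$. Then
\[\pm x^\alpha\,\preceq\,\tfrac12\,(x^{2\beta}+x^{2\gamma})\,\preceq\,w_{|\alpha|}\,\theta_r.\]
So $-h_\alpha x^\alpha\preceq w_{|\alpha|}|h_\alpha|\,\theta_r$, and it remains to sum over $\alpha$.
\end{proof}

The link between these two propositions is the following denseness result.

\begin{theorem}
\label{dense}
Let $p\in\ring$ be strictly positive on $\R^n$, and let $\delta>0$. Then $\nw{p-\sigma}<\delta$ for
some s.o.s. polynomial $\sigma$.
\end{theorem}

A statement of this kind is obtained in \cite{lasserreK} from the theory of moments.
We prove it directly in \S\ref{proofdense}.

\section{Main result}
\label{mainsection}

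\begin{theorem}[{Lasserre \cite[Theorem 4.1]{lasserreV}}]
\label{thmain}
Suppose that $f\in\ring$ is nonnegative on the set $V$ of (\ref{setv}), and let $\epsilon>0$. There are
$r(\epsilon)\in\N$ and scalars $\lambda_1,\ldots,\lambda_m\geq0$ such that
\begin{equation}
\label{main-1}
f_{\epsilon r}+\sum_{j=1}^m\lambda_j\,g_j^2\quad\mbox{is a s.o.s. for every }r\geq r(\epsilon).
\end{equation}
Moreover, $\Vert f-f_{\epsilon r}\Vert_1\to0$ as $\epsilon\downarrow0$, uniformly in $r$.
\end{theorem}

The proof is in \S\ref{proofmain}.

\begin{remark}
(i) As in \cite{lasserreV}, the set $V$ is arbitrary (it may be empty, or all of $\R^n$), the
$\lambda_j$'s do not depend on $r$, and they can be taken equal.

(ii) The same proof works with $(k!)^t$ in place of $k!$ in (\ref{theta}) and (\ref{norm}), for any
$1\leq t<2$, since the ratio (\ref{ratio}) below is then $O(l^{t-2})$. It does not reach the
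weights $1/(2k)!$, which are obtained in \cite[Theorem 1]{KMS} from Nussbaum's theorem.
\end{remark}

\subsection{The case of a semi-algebraic set}

Inequalities are handled with slack variables, as in \cite[Corollary 4.3]{lasserreV}.

\begin{corollary}
Suppose that $f\in\ring$ is nonnegative on $\K:=\{g_1\geq0,\ldots,g_m\geq0\}$, and let $\epsilon>0$.
There are scalars $\lambda_j\geq0$ such that, for all large $r$,
\[f_{\epsilon r}+\epsilon\sum_{k=0}^r\sum_{j=1}^m\frac{z_j^{2k}}{k!}
+\sum_{j=1}^m\lambda_j\,(g_j-z_j^2)^2\]
is a s.o.s. in $\R[x,z_1,\ldots,z_m]$.
\end{corollary}

This is Theorem \ref{thmain} for the zero set in $\R^{n+m}$ of the polynomials $g_j-z_j^2$, which
projects onto $\K$.

\subsection{Computational implications}

The convergence of the semidefinite relaxations in \cite[Theorem 4.4]{lasserreV} is deduced there
from Theorem \ref{thmain} and weak duality alone. It is therefore independent of the moment problem
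as well. In addition, a certificate (\ref{main-1}) can be written without solving any
semidefinite program. Once $\lambda$ and three integers $M,N,\nu$ are chosen, it is given by
(\ref{sigma}), (\ref{final}) and the identities in the proof of Proposition \ref{absorb}.
We do not estimate $r(\epsilon)$ here.

\section{Proofs}
\label{proofs}

\subsection{Proof of Theorem \ref{dense}}
\label{proofdense}

For $M=1,2,\ldots$, let $s=(s_1,\ldots,s_n)$ with
\[s_i\,:=\,M\sin\frac{x_i}{M}\,=\,x_i-\frac{x_i^3}{3!\,M^2}+\frac{x_i^5}{5!\,M^4}-\cdots.\]
Each $s_i$ is tame, and tends to $x_i$ coefficientwise as $M\to\infty$. By Lemma \ref{limit},
we can fix $M$ so that
\begin{equation}
\label{first}
\nw{p-p(s)}\,<\,\delta/2.
\end{equation}
Next, put
\[a_i\,:=\,\sin\Big(\frac{\pi}{4}+\frac{x_i}{2M}\Big),\qquad
b_i\,:=\,\cos\Big(\frac{\pi}{4}+\frac{x_i}{2M}\Big),\]
so that $1-a_i^2=b_i^2$ and $M(2a_i^2-1)=s_i$. Apply Lemma \ref{bernstein} to the positive polynomial
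$t\mapsto p(M(2t_1-1),\ldots,M(2t_n-1))$, and substitute $t_i=a_i^2$. This gives
\[p(s)\,=\,\sum_{k\in\{0,\ldots,N\}^n}c_k\,\Big(\prod_{i=1}^na_i^{k_i}\,b_i^{N-k_i}\Big)^2,
\qquad c_k>0.\]
Let $a_{i\nu}$ and $b_{i\nu}$ be the Taylor polynomials of order $\nu$ of $a_i$ and $b_i$. Then
\begin{equation}
\label{sigma}
\sigma_\nu\,:=\,\sum_{k\in\{0,\ldots,N\}^n}c_k\,
\Big(\prod_{i=1}^na_{i\nu}^{k_i}\,b_{i\nu}^{N-k_i}\Big)^2
\end{equation}
is a s.o.s. polynomial. The $a_{i\nu}$ and $b_{i\nu}$ are tame, and tend to $a_i$ and $b_i$
coefficientwise as $\nu\to\infty$, while $M$, $N$ and the $c_k$'s stay fixed. By Lemma \ref{limit} again,
$\nw{p(s)-\sigma_\nu}<\delta/2$ for large $\nu$. Together with (\ref{first}), this yields
$\nw{p-\sigma_\nu}<\delta$. \qed

\subsection{Proof of Theorem \ref{thmain}}
\label{proofmain}

Let $\delta:=\epsilon/2$. By Proposition \ref{penalty}, there are $d\geq1$ and $\lambda\geq0$ such that
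$p:=f+\delta\theta_d+\lambda\sum_jg_j^2$ is strictly positive on $\R^n$. By Theorem \ref{dense}, there
is a s.o.s. polynomial $\sigma$ with $\nw{p-\sigma}<\delta$. Choose $r(\epsilon)\geq d$ with
$2r(\epsilon)\geq\deg(p-\sigma)$. For every $r\geq r(\epsilon)$,
\begin{equation}
\label{final}
f_{\epsilon r}+\lambda\sum_{j=1}^mg_j^2\,=\,
\sigma\,+\,(p-\sigma+\delta\theta_r)\,+\,\delta\,(\theta_r-\theta_d).
\end{equation}
All three terms on the right are s.o.s., the middle one by Proposition \ref{absorb}. This proves
(\ref{main-1}). Finally,
$\Vert f-f_{\epsilon r}\Vert_1=\epsilon n\sum_{k=0}^r1/k!\leq\epsilon n\mathrm{e}$ for all $r$. \qed

\section{Appendix}

Here are the two lemmas used in \S\ref{proofdense}. The first is the Bernstein--Hausdorff
representation, with its standard proof.

\begin{lemma}
\label{bernstein}
If $q\in\R[t_1,\ldots,t_n]$ is strictly positive on $[0,1]^n$, then for large $N$,
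\[q\,=\,\sum_{k\in\{0,\ldots,N\}^n}c_k\prod_{i=1}^nt_i^{k_i}(1-t_i)^{N-k_i},
\qquad\mbox{with all }c_k>0.\]
\end{lemma}

\begin{proof}
In one variable, and for $N\geq j$, the binomial expansion of $t^j\,(t+(1-t))^{N-j}$ reads
\[t^j\,=\,\sum_{k=0}^N\Big[\prod_{l=0}^{j-1}\frac{k-l}{N-l}\Big]\binom{N}{k}t^k(1-t)^{N-k}.\]
As $\big|\frac{k-l}{N-l}-\frac{k}{N}\big|\leq\frac{l}{N-l}$, the bracket equals $(k/N)^j+O(1/N)$
for fixed $j$, uniformly in $0\leq k\leq N$. Inserting this formula for each variable in each monomial
of $q$ gives an expansion of the required form, with
\[c_k\,=\,\big(q(k/N)+O(1/N)\big)\prod_{i=1}^n\binom{N}{k_i},\]
where the $O(1/N)$ is uniform in $k$. Since $\min_{[0,1]^n}q>0$, all $c_k$ are positive for large $N$.
\end{proof}

\begin{lemma}
\label{limit}
Let $u^{(1)},u^{(2)},\ldots$ be $J$-tuples of tame power series, converging coefficientwise to a
$J$-tuple $u$. Then $\nw{P(u^{(\nu)})-P(u)}\to0$ for every real polynomial $P$ in $J$ variables.
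\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that $P$ is a monomial, of degree $D\geq1$. Each coefficient of
$P(u^{(\nu)})$ is a fixed polynomial in finitely many coefficients of $u^{(\nu)}$, so
$P(u^{(\nu)})\to P(u)$ coefficientwise.

The coefficients of a tame series are bounded in absolute value by those of
$\exp(x_1+\cdots+x_n)$. Hence those of $P(u^{(\nu)})$, and of the limit $P(u)$, are bounded by those of
$\exp(D(x_1+\cdots+x_n))$. Now
\[\nw{\exp(D(x_1+\cdots+x_n))}\,=\,\sum_{l=0}^\infty w_l\,\frac{(nD)^l}{l!}\,<\,\infty,\]
because the ratio of the terms of index $l+2$ and $l$ is
\begin{equation}
\label{ratio}
\frac{n\,(\lceil l/2\rceil+1)\,(nD)^2}{(l+1)(l+2)}\,\longrightarrow\,0.
\end{equation}
The claim follows by dominated convergence for series.
\end{proof}

\end{document}
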